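# Uniqueness and global attraction of the homogeneous cooling state for moderately hard potentials in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the freely cooling inelastic Boltzmann equation with collision rate $|v-w|^\gamma$. Alonso, Bagland, Cañizo, Lods and Throm proved that, for sticky particles on the line and small $\gamma>0$, the self-similar profile is unique. For small $\gamma>0$ we prove uniqueness in every dimension and for every restitution coefficient. We also prove that the profile attracts every finite-energy solution other than a Dirac mass, which is the convergence conjectured by Ernst and Brito. The threshold on $\gamma$ is independent of the initial datum. In dimension at least two it is also independent of the restitution coefficient.

## 1. Introduction

### 1.1 The equation

Let $d\ge1$, let $\mathfrak e\in[0,1)$ be the restitution coefficient, and put $\beta=(1+\mathfrak e)/2$. Two velocities $v,w\in\mathbb R^d$, with $u=v-w$, become after a collision
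$$v'=v-\tfrac\beta2(u-|u|\sigma),\qquad w'=w+\tfrac\beta2(u-|u|\sigma).$$
If $d\ge2$, the unit vector $\sigma$ has law $b(\hat u\cdot\sigma)\,d\sigma$. Here $\hat u=u/|u|$, $d\sigma$ is the uniform probability on $\mathbb S^{d-1}$, and $b\ge0$ is any function with integral one. If $d=1$, then $\sigma=-\hat u$. We write $\mathbb E$ for the average over $\sigma$. For $0\le\gamma\le1$ define the symmetric bilinear operator
$$\int\varphi\,Q_\gamma(f,g)=\frac12\iint|u|^\gamma\,\mathbb E\big[\varphi(v')+\varphi(w')-\varphi(v)-\varphi(w)\big]f(dv)g(dw).\tag{1}$$
The first two terms define the gain part $Q_\gamma^+$. The equation is
$$\partial_tf=Q_\gamma(f,f).\tag{2}$$

For a signed measure $h$, let $\|h\|$ be the total variation norm, $M_k(h)=\int|v|^k|h|(dv)$, and $\|h\|_k=\|h\|+M_k(h)$. The last norm defines the space $\mathcal M_k$. Let $D_\ell$ denote push-forward by $v\mapsto\ell v$.

A *solution* of (2) is a distributional solution $f\in C([0,\infty);\mathcal M_2)$ consisting of probability measures, with $M_{2+\gamma}(f)\in L^1_{\rm loc}[0,\infty)$. For $\gamma>0$, every finite-energy datum has exactly one solution (Proposition 2). The temperature of a centred solution is $T(t)=M_2(f(t))/d$.

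A *profile* with parameter $\alpha>0$ is a centred probability measure $G\ne\delta_0$ in $\mathcal M_{2+\gamma}$ such that
$$\alpha\operatorname{div}(vG)=Q_\gamma(G,G).\tag{3}$$

### 1.2 Previous results

Ernst and Brito [9] conjectured that solutions of (2) become self-similar.

- **Maxwell molecules, $\gamma=0$.** The conjecture was proved by Bobylev, Cercignani and Toscani [5, 6]. See [4] for rates and [8, 10] for strong convergence.
- **Hard spheres, $\gamma=1$, $d\ge2$.** Mischler and Mouhot constructed profiles [11] and proved uniqueness for $\mathfrak e$ close to $1$ [12]. They proved convergence for data in $L^1_3$ when $1-\mathfrak e$ is small in terms of the datum.
- **Hard potentials, $d=1$.** Profiles were constructed in [3]. Alonso, Bagland, Cañizo, Lods and Throm [1] proved that for $\mathfrak e=0$ and small $\gamma>0$ there is exactly one profile in $L^1_3$ with $\alpha=1/4$. They remark that other values of $\mathfrak e$ can be treated similarly. The later version [2] works in $\bigcap_{s<3}L^1_s$.

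To my knowledge, [1, 2] give the only uniqueness theorem with $\gamma>0$ and strong inelasticity, and no convergence theorem is known in that regime. The paper [1] poses both the extension to three dimensions and the convergence of solutions as open problems. We solve both for small $\gamma$.

### 1.3 The result

**Theorem.** There are $\lambda>0$ and $\gamma_*\in(0,\lambda/2]$ such that the following holds for $0<\gamma\le\gamma_*$. These constants depend only on $d$ and $b$ if $d\ge2$, and only on $\mathfrak e$ if $d=1$.

**(a) Uniqueness.** For each $\alpha>0$ there is exactly one profile. It is a radial $L^1$ function with all moments finite. All profiles are dilates of a single profile $G$ with $M_2(G)=d$.

Let $\kappa$ be $\gamma$ times the parameter of $G$, and let $F(t)=D_{(\kappa t)^{-1/\gamma}}G$ be the associated self-similar solution.

**(b) Global attraction.** Let $f_0\ne\delta_0$ be any centred probability measure with finite energy. Then $D_{(\kappa t)^{1/\gamma}}f(t)\to G$ weakly as $t\to\infty$, and all moments converge. In particular, Haff's law holds with an exact constant: $T(t)\sim(\kappa t)^{-2/\gamma}$.

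**(c) Strong convergence.** If $d=1$, assume in addition that $f_0$ is not purely singular. Then there is $t_0\in\mathbb R$ such that
$$\big\|D_{T(t)^{-1/2}}f(t)-G\big\|_{5/2}+\big|T(t)\,(\kappa(t+t_0))^{2/\gamma}-1\big|+\|f(t)-F(t+t_0)\|=O(t^{-\lambda/\gamma}).$$
Without the time shift, the exact rate is given by
$$t\,\|f(t)-F(t)\|\longrightarrow\gamma^{-1}|t_0|\,\|\operatorname{div}(vG)\|.$$

The uniqueness theorem of [1, 2] is the case $d=1$, $\mathfrak e=0$ of (a). Some extra assumption is needed in (c) when $d=1$, because purely atomic data then stay purely atomic.

No compactness argument enters the choice of $\gamma_*$ and $\lambda$, so both can be computed from the proof. I have not computed their values. The restriction to small $\gamma$ remains, so strongly inelastic hard spheres are not covered.

### 1.4 Method

As in [1] and [7], we perturb around a solvable model. In place of the spectral and Sobolev analysis of [1], we use three steps.

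1. We normalise the energy and change time so that the drift is the same for all solutions. This removes the neutral energy mode. Log-convexity of moments then gives an absorbing set that is uniform in $\gamma$.
2. Near the Maxwell profile, we couple a weighted total variation estimate with a Fourier estimate of the type used in [4, 6]. This gives exponential contraction.
3. We prove a local limit theorem which brings solutions into that neighbourhood. On the line, it rests on comparing the speeds of two fronts in logarithmic frequency. Barriers in Fourier space were used for the Maxwell equation in [1, §4.2].

## 2. Preliminaries

Except in Proposition 2, constants denoted $C$ or $K$ are *structural*: they depend only on $(d,b)$ if $d\ge2$, and only on $\mathfrak e$ if $d=1$. Subscripts indicate further dependence. "For small $\gamma$" means below a structural threshold. From Section 4 on, $0<\gamma\le1/8$.

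Set
$$s=\tfrac12(1-\hat u\cdot\sigma),\qquad A=\beta\sqrt s,\qquad B=\sqrt{1-\beta(2-\beta)s}.$$
Direct computation gives $A+B\ge1$, $\;1-A^2-B^2=2\beta(1-\beta)s$, and
$$\begin{gathered}|w'-w|=A|u|,\qquad|v'-w|=B|u|,\qquad|v'-w'|\le|u|,\\ |v'|^2+|w'|^2-|v|^2-|w|^2=-(1-A^2-B^2)|u|^2.\end{gathered}\tag{4}$$
Define
$$\mu_k=\mathbb E[A^k+B^k],\qquad c=\tfrac12(1-\mu_2)\in(0,\tfrac14],\qquad\lambda_k=1-\mu_k-kc.$$
Let $\chi(\varepsilon)$ be the probability that $\min(A,B)<\varepsilon$. Then $\chi(\varepsilon)\to0$ as $\varepsilon\to0$, at a structural rate. For $d\ge2$ this follows from $A\ge\sqrt s/2$ and $B\ge\sqrt{1-s}$. For $d=1$ we have $A=\beta$ and $B=1-\beta$.

**Lemma 1.** (i) For each $k\in(2,3)$, $\lambda_k$ is bounded below by a positive structural constant.

(ii) For $k\ge2$ and $0\le\gamma\le1$,
$$\begin{aligned}|u|^\gamma\,\mathbb E\big[|v'|^k+|w'|^k-|v|^k-|w|^k\big]\le{}&-(1-\mu_k)\big(|v|^{k+\gamma}+|w|^{k+\gamma}\big)\\&+C_k\big(|v|^{k+\gamma-1}|w|+|v||w|^{k+\gamma-1}\big).\end{aligned}\tag{5}$$

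*Proof.* (i) The number $\lambda_k$ is the mean of $1-A^k-B^k-\frac k2(1-A^2-B^2)$. This expression increases with $B\in[0,1]$, so it is at least
$$1-A^k-(1-A)^k-kA(1-A).$$
For $0<A<1$ the latter is strictly concave in $k$ and vanishes at $k=2$ and $k=3$. It is therefore positive in between. If $\chi(\varepsilon)\le1/2$, then $A\in[\varepsilon,\sqrt{1-\varepsilon^2}]$ with probability at least $1/2$. This gives the structural lower bound.

(ii) By symmetry assume $|w|\le|v|$. By (4), $|v'|\le B|v|+2|w|$ and $|w'|\le A|v|+2|w|$. So the expectation is at most $-(1-\mu_k)|v|^k+C_k|v|^{k-1}|w|$. Now use $|v|^\gamma-|v|^{\gamma-1}|w|\le|u|^\gamma\le2|v|^\gamma$ and $|w|^{k+\gamma}\le|v|^{k+\gamma-1}|w|$. ∎

If $h(t)$ is a Bochner primitive in $\mathcal M_k$, its values and derivatives are dominated by one fixed measure, and $\partial_t|h|=\operatorname{sgn}(h)\,\partial_th$. Keeping the sign only in the loss term proportional to $h$, we obtain, for $S\ge0$ and a weight $m\ge0$,
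$$\int m\operatorname{sgn}(h)\,2Q_\gamma(h,S)\le\iint|u|^\gamma\,\mathbb E\big[m(v')+m(w')+m(w)-m(v)\big]\,|h|(dv)S(dw).\tag{6}$$

The Cauchy theory is standard (compare [3, 13]). We include it in the generality needed here.

**Proposition 2.** Let $0<\gamma\le1$. Every probability measure $f_0\in\mathcal M_2$ has a unique solution. All its moments are locally bounded on $(0,\infty)$, and
$$f(t)\ge e^{-Ct(1+|v|)}\Big(f_0+\int_0^tQ_\gamma^+(f,f)\,dt'\Big).\tag{7}$$

*Proof.* For any solution, $Q_\gamma(f,f)$ is continuous in total variation and locally integrable in $\mathcal M_2$. Hence (2) holds in the Bochner sense in $\mathcal M_2$. Momentum is conserved, and
$$\frac d{dt}M_2(f)=-c\iint|u|^{2+\gamma}ff.$$
By Jensen's inequality, $\int_0^tM_{2+\gamma}(f)$ is bounded in terms of $t$, $c$ and $M_2(f_0)$. For two solutions, (6) with $m=1+|v|^2$ gives
$$\frac d{dt}\|f-\tilde f\|_2\le C\|f+\tilde f\|_{2+\gamma}\|f-\tilde f\|_2.$$
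This proves uniqueness and locally Lipschitz dependence on the datum in $\mathcal M_2$.

For compactly supported $f_0$, replace $|u|^\gamma$ by $\min(|u|,N)^\gamma$. Picard iteration gives global probability solutions $f_N$. The proof of (5) gives $\frac d{dt}M_k(f_N)\le C_k(1+M_k(f_N))$, uniformly in $N$. So $f_N$ solves (2) up to an error $O(1/N)$ in $\mathcal M_2$, locally uniformly in time. By the stability estimate, $f_N$ converges to a solution with all moments locally bounded. For general $f_0$, condition on $\{|v|\le n\}$ and use Lipschitz dependence and Fatou's lemma.

Apply (5) to these approximations. Together with uniqueness, it shows that if $k>2$ and $M_k(f(t_1))<\infty$, then $M_k$ is locally bounded and $M_{k+\gamma}$ is locally integrable on $[t_1,\infty)$. Start from $k=2+\gamma$, for which almost every $t_1$ qualifies, and iterate. Finally, (7) follows from $\partial_tf+C(1+|v|)f\ge Q^+_\gamma(f,f)$. ∎

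### The normalised equation

Let $\mathcal P$ be the set of centred probability measures with $M_2=d$. For $g\in\mathcal P$ put
$$Z(g)=\frac1{2d}\iint|u|^{2+\gamma}g(dv)g(dw).$$
By Jensen's inequality, $Z(g)\ge(2d)^{\gamma/2}\ge1$.

Let $f_0\neq\delta_0$ be centred. Then $T(t)>0$ by (7). Define $g=D_{T^{-1/2}}f\in\mathcal P$, and define a new time $\tau$ by $T=T(0)e^{-2c\tau}$. The energy identity reads
$$\frac d{dt}T^{-\gamma/2}=\gamma cZ(g)\ge\gamma c.\tag{8}$$
Thus $\tau\to\infty$ and $d\tau/dt=Z(g)T^{\gamma/2}$. Since $Q_\gamma(D_\ell g,D_\ell g)=\ell^\gamma D_\ell Q_\gamma(g,g)$, we obtain
$$\mathcal Dg:=\partial_\tau g+c\operatorname{div}(vg)=\frac{Q_\gamma(g,g)}{Z(g)}.\tag{N}$$
We call such a $g(\tau)$, $\tau>0$, a *trajectory*.

We always interpret $\mathcal Dh$ as $D_{e^{c\tau}}\frac d{d\tau}D_{e^{-c\tau}}h$. This is legitimate for any weakly continuous distributional solution of (N) with bounded $M_{11/4}$ and $\gamma\le1/8$. Indeed, $D_{e^{-c\tau}}g$ is then Lipschitz in total variation, and so it is $C^1$ in $\mathcal M_{5/2}$ by interpolation and the equation. If $\mathcal Dh+h=R$, then
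$$h(\tau)=e^{-\tau}D_{e^{c\tau}}h(0)+\int_0^\tau e^{-(\tau-t)}D_{e^{c(\tau-t)}}R(t)\,dt.\tag{9}$$

## 3. Three facts about Maxwell molecules

Let $\hat h(\xi)=\int e^{-i\xi\cdot v}h(dv)$. Bobylev's identity, obtained by the reflection of $\sigma$ that exchanges $\hat u$ and $\xi/|\xi|$, states that
$$\widehat{Q_0^+(f,g)}(\xi)=\tfrac12\mathbb E\big[\hat f(\xi^-)\hat g(\xi^+)+\hat f(\xi^+)\hat g(\xi^-)\big].\tag{10}$$
Here $\xi^-=\frac\beta2(\xi-|\xi|\sigma)$, $\xi^+=\xi-\xi^-$, and $\xi/|\xi|$ replaces $\hat u$ in the law of $\sigma$ and in $s$. Thus $|\xi^-|=A|\xi|$ and $|\xi^+|=B|\xi|$.

Split $Q_0^+=Q^\varepsilon+\bar Q^\varepsilon$, where $Q^\varepsilon$ keeps the collisions with $\min(A,B)\ge\varepsilon$. Formula (10) holds for each part with the corresponding indicator, and $\|\bar Q^\varepsilon(f,g)\|\le\chi(\varepsilon)\|f\|\|g\|$.

The next lemma is essentially known [5, 6]. We prove it to obtain structural constants for all $d$ and $b$. Let $\Phi(r)=(1+r)e^{-r}$.

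**Lemma 3.** There is a radial $H\in\mathcal P$ with $c\operatorname{div}(vH)=Q_0(H,H)$, $\;M_{11/4}(H)\le C$, and $0\le\hat H(\xi)\le\Phi(|\xi|)$. In particular, $H$ has a density bounded by $C$.

*Proof.* Let $q=11/4$ and
$$\mathcal Tg=\int_0^\infty e^{-t}D_{e^{ct}}Q_0^+(g,g)\,dt.$$
This map preserves the radial elements of $\mathcal P\cap\mathcal M_q$, all of which have identity covariance. Put $\rho=\mu_q/(1-qc)\le1-\lambda_q$. By (5), $M_q(\mathcal Tg)\le\rho M_q(g)+C$. By (10), $\mathcal T$ contracts the finite distance $\sup_\xi|\hat g_1-\hat g_2|/|\xi|^q$ by the factor $\rho$. So the iterates of the standard Gaussian converge weakly to a fixed point $H\in\mathcal P$ with $M_q(H)\le C$. The fixed point equation is the stated stationary equation.

The Gaussian satisfies $0\le\hat g\le\Phi$. Since $\int_0^\infty e^{-t}(\Phi-cr\Phi')(e^{ct}r)\,dt=\Phi(r)$ and $-r\Phi'=r^2e^{-r}$, the map $\mathcal T$ preserves this bound provided that
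$$\Psi(B):=\Phi(Ar)\Phi(Br)-\Phi(r)-\tfrac12(1-A^2-B^2)r^2e^{-r}\le0$$
for $1-A\le B\le\sqrt{1-A^2}$. We have
$$\Psi'(B)=Br^2\big(e^{-r}-e^{-Br}\Phi(Ar)\big),$$
and the bracket increases with $B$. So $\Psi$ is maximal at an endpoint. At $B=1-A$ it vanishes. At the other endpoint, note that $r^{-2}\log\Phi(r)=-\int_0^1t(1+rt)^{-1}dt$ is increasing. Hence $\Phi(Ar)\Phi(Br)\le\Phi(r)^{A^2+B^2}=\Phi(r)$. ∎

For $h\in\mathcal M_{9/4}$ with zero mass and momentum, define
$$\pi_h(\xi)=-\frac12\int(\xi\cdot v)^2h(dv),\qquad[h]=\sup_{\xi\ne0}\frac{|\pi_h(\xi)|}{|\xi|^2}+\sup_{\xi\ne0}\frac{|\hat h(\xi)-\pi_h(\xi)|}{|\xi|^{9/4}}.$$
Taylor's formula and the definition give
$$[h]\le C\|h\|_{9/4},\qquad|\hat h(\xi)|\le[h](1+|\xi|)^3.\tag{11}$$
Let $\mathcal Z$ be the set of such $h$ that also satisfy $\int|v|^2h=0$.

**Lemma 4.** Let $S(\tau)\in\mathcal P$, and let $h(\tau),R(\tau)\in\mathcal Z$ be locally bounded in $\mathcal M_{9/4}$. If $\mathcal Dh=2Q_0(h,S)+R$, then, for a structural $\lambda'>0$,
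$$[h(\tau)]\le Ce^{-\lambda'\tau}[h(0)]+C\int_0^\tau e^{-\lambda'(\tau-t)}[R(t)]\,dt.$$

*Proof.* We have $2Q_0(h,S)=2Q_0^+(h,S)-h$. In the integrated sense (9),
$$(\partial_\tau-c\,\xi\cdot\nabla+1)\hat h=\mathbb E\big[\hat h(\xi^-)\hat S(\xi^+)+\hat h(\xi^+)\hat S(\xi^-)\big]+\hat R.$$
Write $\pi=\pi_h$. The terms of order two at $\xi=0$ give
$$(\partial_\tau-2c+1)\pi=\mathbb E[\pi(\xi^-)+\pi(\xi^+)]+\pi_R.$$
The quadratic form $\pi$ is traceless, so it vanishes if $d=1$. If $d\ge2$, write
$$\xi^-=\beta s\xi+\beta\sqrt{s(1-s)}\,|\xi|\zeta,$$
where $\zeta$ is a uniform unit vector in $\xi^\perp$, independent of $s$. Then $\mathbb E\zeta=0$ and $|\xi|^2\,\mathbb E\pi(\zeta)=-\pi(\xi)/(d-1)$. Substitution yields
$$\partial_\tau\pi=-\omega\pi+\pi_R,\qquad\omega=\frac{2d}{d-1}\beta^2\,\mathbb E[s(1-s)]\ge\tfrac12\mathbb E[s(1-s)]>0.$$
This controls $P=\sup|\pi|/|\xi|^2$.

The remainder $\hat h-\pi$ satisfies the same equation as $\hat h$, with $\hat R$ replaced by
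$$\hat R-\pi_R+\mathbb E\big[\pi(\xi^-)(\hat S(\xi^+)-1)+\pi(\xi^+)(\hat S(\xi^-)-1)\big].$$
Let $k=9/4$ and $N=\sup|\hat h-\pi|/|\xi|^k$. Since $|\hat S|\le1$ and $|\hat S(\xi)-1|\le C|\xi|^{1/4}$,
$$N(\tau)\le e^{-(1-kc)\tau}N(0)+\int_0^\tau e^{-(1-kc)(\tau-t)}\big(\mu_kN+CP+[R]\big)\,dt.$$
Gronwall's lemma concludes the proof, because $1-kc-\mu_k=\lambda_k>0$. ∎

**Lemma 5.** For every $\eta>0$ and $h\in\mathcal Z$, $\;\|Q_0^+(h,H)\|\le\eta\|h\|_2+C_\eta[h]$.

*Proof.* By (10) and (11), the Fourier transform of $Q^\varepsilon(h,H)$ is bounded by $[h](1+|\xi|)^3\Phi(\varepsilon|\xi|)$. So this measure has a density bounded by $C_\varepsilon[h]$. By (4), its total variation on $\{|v|>\rho\}$ is at most $C\rho^{-2}\|h\|_2$. Therefore
$$\|Q_0^+(h,H)\|\le\chi(\varepsilon)\|h\|+C\rho^{-2}\|h\|_2+C_\varepsilon\rho^d[h].$$
Take $\varepsilon$ small and $\rho$ large. ∎

## 4. An absorbing set

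**Lemma 6.** For small $\gamma$, every trajectory eventually satisfies $M_{11/4}(g)\le K$. Every $g\in\mathcal P$ with this bound satisfies
$$1\le Z(g)\le1+C\gamma.\tag{12}$$
Moreover, every moment of a trajectory stays bounded as $\tau\to\infty$.

*Proof.* Let $q=11/4$ and $\theta=\gamma/(q-2)$. Hölder's inequality and log-convexity of moments give
$$Z\le\Big(\frac1{2d}\iint|u|^qgg\Big)^\theta\le\Big(\frac{4M_q}d\Big)^\theta,\qquad M_{q+\gamma}\ge M_q\Big(\frac{M_q}d\Big)^\theta.$$
Hence $M_{q+\gamma}/Z\ge4^{-\theta}M_q$. Since $q+\gamma-1\le2$ and $Z\ge1$, (5) gives, for small $\gamma$,
$$\frac d{d\tau}M_q\le qcM_q-(1-\mu_q)4^{-\theta}M_q+C\le-\frac{\lambda_q}2M_q+C.$$
This proves the first claim, and the bound on $Z$ above gives (12). For any $k>2$, (5), (12) and Jensen's inequality give, for large $\tau$,
$$\frac d{d\tau}M_k\le-\tfrac12(1-\mu_k)M_k^{1+\gamma/k}+C_k(1+M_k).$$
This proves the last claim. ∎

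We take $K\ge M_{11/4}(H)$. For a number $Z$ in the range (12), put $E_Z=Z^{-1}Q_\gamma-Q_0$. Since $\gamma\le1/8$ and $|x^\gamma-1|\le\gamma|\log x|\max(1,x^\gamma)$,
$$|u|^2\,\big|Z^{-1}|u|^\gamma-1\big|\le C\gamma(1+|u|)^{9/4}.\tag{13}$$

We claim that, for all $h_1,h_2\in\mathcal M_{5/2}$,
$$[E_Z(h_1,h_2)]\le C\gamma\|h_1\|_{5/2}\|h_2\|_{5/2}.\tag{14}$$
Indeed, the test functions defining $[\,\cdot\,]$ are $\frac12|\xi|^{-2}(\xi\cdot v)^2$ and $|\xi|^{-9/4}\big(e^{-i\xi\cdot v}+\frac12(\xi\cdot v)^2\big)$. Their Hessians are bounded by $2(1+|v|)^{1/4}$. Expanding at the common midpoint of $v,w$ and $v',w'$ shows that the bracket in (1) is at most $C|u|^2(1+|v|+|w|)^{1/4}$ in modulus. Now (13) gives (14).

For a trajectory $g$, the difference $h=g-H$ satisfies
$$\mathcal Dh=2Q_0\big(h,\tfrac{g+H}2\big)+E_{Z(g)}(g,g).$$
The last term lies in $\mathcal Z$, by the definition of $Z(g)$. Lemmas 4 and 6 and estimate (14) therefore give a structural $K'$ such that **every trajectory eventually stays in**
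$$\mathcal G=\{g\in\mathcal P:\ M_{11/4}(g)\le K,\ \ [g-H]\le K'\gamma\}.$$
This set is convex, weakly closed, and contains $H$.

**Lemma 7.** For $S\in\mathcal G$, $x\in\mathbb R^d$ and $h\in\mathcal M_2$,
$$S\big(\{|w-x|\le\gamma^{1/4}\}\big)\le C\gamma^{1/4},\tag{15}$$
$$\|E_Z(h,S)\|\le C\gamma^{1/4}\|h\|_2.\tag{16}$$

*Proof.* Test $S=H+(S-H)$ against $e^{-|w-x|^2/2r^2}$ with $r\le1$. By Lemma 3 and (11), the result is at most $Cr^d+C\gamma r^{-3}$. The choice $r=\gamma^{1/4}$ gives (15).

The function $|Z^{-1}|u|^\gamma-1|$ is at most $1$ for $|u|\le r$. For $|u|>r$ it is at most $C\gamma(1+|\log r|+|u|)$. So its integral against $S(dw)$ is at most $C\gamma^{1/4}(1+|v|)$, which gives (16). ∎

## 5. Contraction near the Maxwell profile

**Proposition 8.** There are structural $\delta_0,\lambda>0$ such that the following holds for small $\gamma$. Suppose $g,\tilde g$ solve (N), lie in $\mathcal G$, and satisfy $\|g-H\|\le\delta_0$ and $\|\tilde g-H\|\le\delta_0$ for all $\tau\ge0$. Then
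$$\|g(\tau)-\tilde g(\tau)\|_{5/2}\le Ce^{-\lambda\tau}\|g(0)-\tilde g(0)\|_{5/2}.$$

*Proof.* Put $k=5/2$, $h=g-\tilde g\in\mathcal Z$, $S=(g+\tilde g)/2\in\mathcal G$ and $Z=Z(g)$. Since $\iint|u|^2hS=0$, (13) gives
$$|Z(g)-Z(\tilde g)|=\frac1d\Big|\iint|u|^2(|u|^\gamma-1)\,hS\Big|\le C\gamma\|h\|_k.$$
We write the equation for $h$ in two ways:
$$\mathcal Dh=\frac2ZQ_\gamma(h,S)+R_1=2Q_0(h,S)+R_2,$$
where
$$R_1=\Big(\frac1{Z(g)}-\frac1{Z(\tilde g)}\Big)Q_\gamma(\tilde g,\tilde g),\qquad R_2=R_1+2E_Z(h,S).$$
Note that $R_2=E_{Z(g)}(g,g)-E_{Z(\tilde g)}(\tilde g,\tilde g)\in\mathcal Z$. The moment bound, (14) and (16) give
$$\|R_1\|_k+[R_2]\le C\gamma\|h\|_k,\qquad\|R_2\|\le C\gamma^{1/4}\|h\|_k.$$

*The weighted norm.* Use the first form of the equation and (6) with $m=|v|^k$. By (5), the integrand in (6) is at most
$$-(1-\mu_k)|v|^{k+\gamma}+C(1+|v|^2)(1+|w|^{11/4}).$$
Using $|v|^{k+\gamma}\ge|v|^k-1$, then (12), then Young's inequality, we get for small $\gamma$
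$$\frac d{d\tau}M_k(h)\le-(\lambda_k-C\gamma)M_k(h)+C\|h\|_2\le-\frac{\lambda_k}2M_k(h)+C_1\|h\|.$$

*The total variation.* The second form of the equation reads
$$\mathcal Dh+h=2Q_0^+(h,H)+2Q_0^+(h,S-H)+R_2.$$
By Lemma 5,
$$\frac d{d\tau}\|h\|\le-\|h\|+C(\eta+\delta_0+\gamma^{1/4})\|h\|_k+C_\eta[h].$$

*Conclusion.* Let $Y=M_k(h)+(C_1+1)\|h\|$, which is equivalent to $\|h\|_k$. Fix $\eta$ and $\delta_0$ small. For small $\gamma$, the two estimates combine to
$$Y'\le-2\lambda Y+C[h]$$
with a structural $\lambda\in(0,\lambda'/2]$. On the other hand, Lemma 4 gives
$$[h(\tau)]\le Ce^{-2\lambda\tau}Y(0)+C\gamma\int_0^\tau e^{-2\lambda(\tau-t)}Y(t)\,dt.$$
So $Y^*(\tau)=\sup_{t\le\tau}e^{\lambda t}Y(t)$ satisfies $Y^*\le CY(0)+C\gamma Y^*$. For small $\gamma$ this gives $Y^*\le CY(0)$. ∎

## 6. A local limit theorem

Membership of $\mathcal G$ only says that $g$ is weakly close to $H$. We now obtain closeness in total variation. Call a trajectory *admissible* if $d\ge2$, or if $d=1$ and $f_0$ is not purely singular. Write $g=g^{\rm ac}+g^{\rm s}$ for the Lebesgue decomposition.

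**Lemma 9.** For small $\gamma$, every admissible trajectory satisfies $\|g^{\rm s}(\tau)\|\to0$.

*Proof.* We use the following fact. A real-analytic map from a connected analytic manifold to $\mathbb R^d$, whose image has positive measure, sends absolutely continuous measures to absolutely continuous measures. Indeed, by Sard's theorem it has a regular point, and by analyticity almost every point is then regular.

For $d\ge2$ write $v'=v-\beta(u\cdot n)n$ and $w'=w+\beta(u\cdot n)n$, where $n$ is the direction of $u-|u|\sigma$. The law of $n$ is absolutely continuous on the sphere. For fixed $w$, the maps $(v,n)\mapsto v'$ and $(v,n)\mapsto w'$ are analytic and onto. So $Q^+_\gamma(\mu,\nu)$ is absolutely continuous whenever $\mu$ is. For $d=1$ this is clear, since $0<\beta<1$.

Next we show that $f(t)^{\rm ac}\ne0$ for $t>0$. For $d=1$ this follows from (7). For $d\ge2$, two applications of (7) show that the nonzero measure
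$$\nu=Q_\gamma^+\big(Q_\gamma^+(f_0,f_0),f_0\big)$$
satisfies $\nu\ll f(t)$. It suffices to see that $\nu$ is absolutely continuous.

Fix the three incoming velocities, the first two being distinct. The chosen outcome $v_1$ of the first collision ranges over a sphere of positive radius. The chosen outcome of the second collision ranges over a sphere that depends continuously on $v_1$, and whose centre is an injective function of $v_1$. By the intermediate value theorem, the union of these spheres contains every point lying inside one of them and outside another. It therefore has nonempty interior. The fact above, applied on $(\mathbb S^{d-1})^2$, shows that $\nu$ is absolutely continuous.

Thus $m=\|g^{\rm s}\|<1$. Only $Q^+_\gamma(g^{\rm s},g^{\rm s})$ can contribute to the singular part of the gain term. So, once $g\in\mathcal G$,
$$m'\le-\frac1Z\iint|u|^\gamma g^{\rm s}(dv)g^{\rm ac}(dw)\le-\frac{\gamma^{\gamma/4}}Z\Big(\frac12-C\gamma^{1/4}\Big)\min(m,1-m).$$
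Here we integrated first against the heavier of the two parts and used (15). For small $\gamma$ this gives $m'\le-\frac14\min(m,1-m)$, so $m\to0$. ∎

Fix a structural $\varepsilon\in(0,1)$ with $\chi(\varepsilon)\le1/100$, and set
$$\delta=\min\big(\delta_0/2,\ \varepsilon^{d+1}/200\big).$$
If $g$ solves (N) and lies in $\mathcal G$, then $h=g-H$ satisfies, for small $\gamma$,
$$\mathcal Dh+h=Q_0^+(h,h)+R,\qquad\|R\|\le\delta,\qquad\|\hat h\|_\infty\le1+\delta.\tag{17}$$
Indeed, $R=2Q_0^+(h,H)+E_{Z(g)}(g,g)$, so Lemma 5 and (16) give $\|R\|\le C\eta+C_\eta\gamma+C\gamma^{1/4}$ for every $\eta>0$. Also $|\hat h(\xi)|\le\min\big(1+\Phi(|\xi|),\,K'\gamma(1+|\xi|)^3\big)$.

We shall use the following consequence of comparison with the equation $y'=y^2-y+\theta$.

**(L)** Let $0<\theta\le1/10$. Suppose a continuous $m\ge0$ satisfies, for $\tau\ge\tau_0$,
$$m(\tau)\le e^{-(\tau-\tau_0)}m(\tau_0)+\int_{\tau_0}^\tau e^{-(\tau-t)}\big(m(t)^2+\theta\big)\,dt.$$
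If $m(\tau_0)\le2\theta$, then $m\le2\theta$ from $\tau_0$ on. If $m(\tau_0)\le3/4$, then $m\le2\theta$ after a delay depending only on $\theta$.

By (9), (10) and (17), statement (L) applies with $\theta=\delta$ to both $\|h\|$ and $\|\hat h\|_\infty$.

**Lemma 10.** Let $\gamma$ be small.

(i) Every admissible trajectory eventually satisfies $\|\hat h\|_\infty\le2\delta$.

(ii) If $d=1$, every trajectory satisfies $\limsup_{\tau\to\infty}|\hat h(\tau,\xi)|\le3/4$ for each $\xi$.

*Proof.* Shift time so that $g\in\mathcal G$ for $\tau\ge0$. By (L), for (i) it suffices to find one time at which $\|\hat h\|_\infty\le3/4$.

*The case $d\ge2$.* Let $I(\xi)=\int|\hat h(\xi^-)|^2d\sigma$, with the uniform measure. If $|\xi|\le\gamma^{-3/10}$, then $I\le C\gamma^{1/5}$ by (11). For larger $\xi$, use the decay of the Fourier transform of $d\sigma$, the bound $|h|\le g+H$, and (15):
$$I(\xi)\le C\iint(1+|\xi||u|)^{-1/2}\,|h|(dv)|h|(dw)\le C\gamma^{1/4}+C\gamma^{1/40}.$$
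Since $|\hat h|\le2$, for every $\Lambda>0$ and every $\xi$ we get
$$\big|\widehat{Q_0^+(h,h)}(\xi)\big|\le2\,\mathbb E|\hat h(\xi^-)|\le C\Lambda\gamma^{1/80}+4\int_{\{b>\Lambda\}}b\,d\sigma.$$
This is at most $1/2$ if $\Lambda$ is large and then $\gamma$ is small. By (9), $\|\hat h(\tau)\|_\infty\le2e^{-\tau}+\frac12+\delta$, which suffices.

*The case $d=1$.* Here $A=\beta\ge1/2$ and $B=1-\beta\ge\varepsilon$, so $\delta\le B/200$. Put $a_1=-\log A$ and $a_2=-\log B$. Then
$$a_1\le\log2\le a_2,\qquad a_1+a_2\ge\log4.$$
By conjugate symmetry we need only consider $\xi>0$. Define
$$y(\tau,x)=\frac{|\hat h(\tau,e^{x-c\tau})|}{1+\delta}\in[0,1].$$
This function is Lipschitz in $\tau$, and (17) gives
$$\partial_\tau y+y\le y(\tau,x-a_1)\,y(\tau,x-a_2)+2\delta.\tag{18}$$

Suppose that $\bar y\in[0,1]$ is Lipschitz, satisfies the reverse of (18) where $\bar y<1$, and dominates $y$ at $\tau=0$. Then $y\le\bar y$ for all times. Indeed, $U(\tau)=\sup_x(y-\bar y)_+$ satisfies $U(\tau)\le2\int_0^\tau U$. We construct two such barriers.

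*A front from the left, of speed $1.2$.* Let $p=1/(10a_2)$ and
$$\bar y=1-z,\qquad z=\min\big(\tfrac12,\ p\,(1.2\tau-x-L)_+\big).$$
Since $\hat h(0,0)=0$, this dominates $y$ initially if $L$ is large. Put $z_i=z(\tau,x-a_i)$. Since $a_2\le1/B$, we have $2\delta\le p/10$. So it is enough to check that
$$J:=z_1+z_2-z_1z_2-z\ge1.3\,p\qquad\text{where }z>0.$$
If $0<z\le0.4$, then $z_i=z+pa_i$, and
$$J=z\big(1-z-p(a_1+a_2)\big)+p(a_1+a_2)-\frac{pa_1}{10}\ge1.9\,p\log2>1.3\,p.$$
If $0.4\le z\le0.5$, then $z_i\ge z$, so $J\ge z-z^2\ge0.24>1.3\,p$. We conclude that
$$y\le\tfrac12\qquad\text{for }x\le1.2\tau-L-\tfrac1{2p}.$$
Since $c<1.2$, this proves (ii).

*A front on the right, of speed $1.1$.* Now let the trajectory be admissible. By Lemma 9 we may choose the time origin so that $\|g^{\rm s}(0)\|<\delta$. By the Riemann–Lebesgue lemma, $\limsup_{x\to\infty}y(0,x)<\delta$. Let $\eta=B/10$ and
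$$\bar y=\min(1,\eta+X),\qquad X=e^{1.1\tau-x+L}.$$
This dominates $y$ initially if $L$ is large. Where $\bar y<1$,
$$\bar y(x-a_1)\,\bar y(x-a_2)+2\delta\le\frac XA+\eta\Big(\eta+\frac XB\Big)+2\delta\le2.1X+\eta=\partial_\tau\bar y+\bar y.$$
We conclude that
$$y\le\tfrac12\qquad\text{for }x\ge1.1\tau+L+1.$$

For large $\tau$ the two regions cover $\mathbb R$. Then $\|\hat h\|_\infty\le(1+\delta)/2\le3/4$. ∎

**Proposition 11.** For small $\gamma$, every admissible trajectory eventually satisfies $\|g-H\|\le2\delta$.

*Proof.* By Lemmas 9 and 10, we may shift time so that (17) and $\|\hat h\|_\infty\le2\delta$ hold for $\tau\ge0$, and so that
$$h(0)=h_1(0)+h_2(0),\qquad h_1(0)\in C_c^\infty,\qquad\|h_2(0)\|\le2\delta.$$
Let $h_2$ solve
$$\mathcal Dh_2+h_2=Q^\varepsilon(h_2,h_2)+\bar Q^\varepsilon(h,h)+R.$$
After undoing the dilation, this is an ordinary differential equation in the Banach space of finite measures. The source $\bar Q^\varepsilon(h,h)+R$ has norm at most $4\chi(\varepsilon)+\delta\le1/20$. Its Fourier transform is bounded by $4\delta^2+\delta\le2\delta$. By (L), the solution is global and
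$$\|h_2\|\le\tfrac1{10},\qquad\|\hat h_2\|_\infty\le4\delta.$$

The difference $h_1=h-h_2$ solves the homogeneous linear equation
$$\mathcal Dh_1+h_1=Q^\varepsilon(h_1,h+h_2),\qquad\text{with }\|\hat h+\hat h_2\|_\infty\le6\delta.$$
For $N\ge1$ let
$$W_N(\tau)=\sup_\xi\ \min\big(N,(1+|\xi|)^{d+1}\big)\,|\hat h_1(\tau,\xi)|.$$
The collisions in $Q^\varepsilon$ satisfy $|\xi^\pm|\ge\varepsilon|\xi|$, and the dilations in (9) do not increase this norm. Hence
$$W_N(\tau)\le e^{-\tau}W_N(0)+6\delta\varepsilon^{-d-1}\int_0^\tau e^{-(\tau-t)}W_N(t)\,dt.$$
Since $6\delta\varepsilon^{-d-1}\le1/2$,
$$W_N(\tau)\le e^{-\tau/2}W_N(0).\tag{19}$$
Letting $N\to\infty$ and using Fourier inversion, we get $\|h_1(\tau)\|_{L^\infty}\to0$. For every $\rho>0$,
$$\|h\|\le\|h_2\|+C\rho^d\|h_1\|_{L^\infty}+2d\rho^{-2}.$$
Thus $\limsup\|h\|\le1/10$, and (L) finishes the proof. ∎

## 7. Proof of the theorem

Choose $\gamma_*\le\lambda/2$ below the finitely many structural thresholds used above.

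**Convergence of admissible trajectories.** Let $g$ be admissible. By Section 4 and Proposition 11, after a time shift Proposition 8 applies to $g(\cdot)$ and $g(\cdot+\theta)$ for every $\theta\ge0$. It gives
$$\|g(\tau+\theta)-g(\tau)\|_{5/2}\le Ce^{-\lambda\tau}.$$
So $g(\tau)$ converges in $\mathcal M_{5/2}$ to some $G\in\mathcal G$ with $\|G-H\|\le\delta_0$. Passing to the limit in (N) shows that $G$ is a profile with parameter $cZ(G)$. It is absolutely continuous by Lemma 9 and has all moments finite by Lemma 6. Applying Proposition 8 with $\tilde g=G$, we find that every admissible trajectory satisfies
$$\|g(\tau)-G\|_{5/2}=O(e^{-\lambda\tau}).\tag{20}$$

**Proof of (a).** Let $\tilde G$ be a profile with parameter $\alpha$. Then $D_{(1+\gamma\alpha t)^{-1/\gamma}}\tilde G$ solves (2) in distributions. Its time derivative is bounded in $\mathcal M_2$, so it is a solution in our sense. Its trajectory is constant.

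If $d=1$, equation (3) shows that $v\tilde G$ is a function of bounded variation. So $\tilde G$ is absolutely continuous away from $0$, and since $\tilde G\ne\delta_0$, it is not purely singular. The trajectory is therefore admissible in every dimension.

By (20), $\tilde G=D_\ell G$ for some $\ell>0$. The parameter of $D_\ell G$ is $\ell^\gamma cZ(G)$, so exactly one $\ell$ corresponds to each $\alpha$. Radial symmetry follows from uniqueness and the orthogonal invariance of (3).

**Proof of (c).** By (8), $e^{-\lambda\tau}=O(t^{-\lambda/(c\gamma)})=O(t^{-\lambda/\gamma})$. So (20) bounds the first term in (c). Since $\kappa=\gamma cZ(G)$, (8) and (20) give
$$\frac d{dt}T^{-\gamma/2}=\kappa+O(t^{-\lambda/\gamma}).$$
As $\lambda/\gamma\ge2$, there is $t_0$ with $T^{-\gamma/2}=\kappa(t+t_0)+O(t^{1-\lambda/\gamma})$. This bounds the second term.

By (3), $\operatorname{div}(vG)\in L^1$, and $\ell\,\partial_\ell D_\ell G=-D_\ell\operatorname{div}(vG)$. Hence
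$$\|D_\ell G-G\|\le|\log\ell|\,\|\operatorname{div}(vG)\|,$$
with asymptotic equality as $\ell\to1$. Since dilations preserve total variation, the first two bounds imply the third. The asymptotic equality gives
$$t\,\|F(t+t_0)-F(t)\|\to\gamma^{-1}|t_0|\,\|\operatorname{div}(vG)\|,$$
and the last assertion of (c) follows.

**Proof of (b).** It suffices to show that $g(\tau)\to G$ weakly. Lemma 6 then gives convergence of all moments and of $Z(g)$, and (8) gives $T^{-\gamma/2}\sim\kappa t$. In view of (20), only purely singular data in $d=1$ remain.

Let $\tau_n\to\infty$. The moment bounds give tightness, and the weak form of (N) gives equicontinuity in time. So along a subsequence, $g(\tau_n+\tau)$ converges weakly for every $\tau\in\mathbb R$ to a weakly continuous limit $g_\infty(\tau)\in\mathcal G$. The integrands defining $Q_\gamma$ and $Z$ are continuous and uniformly integrable, so $g_\infty$ solves (N) on $\mathbb R$.

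Put $h=g_\infty-H$. By Lemma 10(ii), $\|\hat h(\tau)\|_\infty\le3/4$ for all $\tau\in\mathbb R$. Applying (L) from arbitrarily early times gives $\|\hat h(\tau)\|_\infty\le2\delta$ for all $\tau$.

Now repeat the decomposition in the proof of Proposition 11, starting at a time $\tau_0$ with $h_2(\tau_0)=0$. Then $\|h_2\|\le1/10$, and (19) with $N=1$ gives
$$\|\hat h_1(\tau)\|_\infty\le2\delta\,e^{-(\tau-\tau_0)/2}.$$
Letting $\tau_0\to-\infty$ shows that $h(\tau)$ is a distributional limit of measures of norm at most $1/10$. Hence $\|h(\tau)\|\le1/10$ for all $\tau$, and then $\|h(\tau)\|\le2\delta\le\delta_0$ for all $\tau$, by (L).

Finally, Proposition 8, applied to $g_\infty$ and $G$ from arbitrarily early times, gives $g_\infty\equiv G$. So $G$ is the only weak limit point of $g(\tau)$. ∎
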